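\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}

\title[Complete intersections up to Q.E.D. equivalence]{Complete intersections are Q.E.D. equivalent to products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We classify the smooth complete intersections in projective space up to Q.E.D. equivalence. For these varieties, this answers the classification question raised by Catanese \cite{C}, see also \cite{BCP}.

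A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension $1$. \emph{Algebraic Q.E.D. equivalence}, written $\sim$, is the equivalence relation on complete varieties with canonical singularities generated by birational maps, quasi-\'etale morphisms, and proper flat algebraic families over a connected base whose fibres all have canonical singularities. A variety of general type is \emph{standard} if it is equivalent to a product of curves.

The dimension and the Kodaira dimension are invariants of this relation. They are the only invariants for curves and for algebraic surfaces of Kodaira dimension at most $1$ \cite{C}. On the other hand, Grunewald proved in an appendix to \cite{C} that the Kuga--Shavel quotients of the bidisc fall into infinitely many classes. The problem posed in \cite{C}, \cite{BCP} is to determine the classes with given dimension and Kodaira dimension, and in particular to find out which surfaces of general type are not standard.

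\begin{thm}\label{main}
Let $X\subset\bP^{n+c}$ be a smooth complete intersection of dimension $n\ge 2$. Then $X\sim C^n$, where $C$ is a smooth curve of genus $0$, $1$ or $2$ according as $K_X$ is anti-ample, trivial or ample. In particular, two smooth complete intersections are Q.E.D. equivalent iff they have the same dimension and the same Kodaira dimension.
\end{thm}

There is no restriction on the dimension, the codimension or the degrees. The main case is that of general type. We degenerate $X$ to a cover of a toric variety, and use endomorphisms of the toric variety to alter the branching data until there is a branch divisor of order $2$ and large degree on $\bP^n$. That divisor can be specialised so as to contain the discriminant of $(\bP^1)^n\to\bP^n$. Ex.~\ref{septic} carries this out for a septic surface.

The same method shows that the standard class of surfaces is very large.

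\begin{thm}\label{double}
Let $Y$ be a smooth projective surface, $H$ a very ample divisor, and $k$ a positive integer such that $2k+6>H\cdot(K_Y+3H)$. Put $L=kH-K_Y$. Then the double cover of $Y$ defined by $L$ and a smooth member of $|2L|$ is standard.
\end{thm}

\begin{cor}\label{groups}
The fundamental group of any smooth projective variety is the fundamental group of a smooth standard surface of general type.
\end{cor}

Thus the fundamental group alone never shows that a surface is not standard. For instance, each of Grunewald's surfaces has a standard double cover with the same fundamental group.

\begin{thm}\label{ample}
Let $V\subset\bP^N$ be a smooth threefold such that $\omega_V\simeq\cO_V(b)$ for some $b\in\bZ$. For all sufficiently large even $d$, every smooth surface in $|\cO_V(d)|$ is standard.
\end{thm}

We do not determine the Q.E.D. classes of arbitrary varieties. Several of our ingredients are known. The deformation in Lem.~\ref{moves}(2) and in the proof of Thm.~\ref{ample} is Mori's \cite{Mo}. Uluda\u{g} studied the orbifold structures on $\bP^n$ given by the discriminant and its tangent hyperplanes \cite{U1}, and the pullback of plane orbifolds under power maps \cite{U2}. The argument for $K_X=0$ is a variant of the determinantal transitions used by Green and H\"ubsch to connect Calabi--Yau threefolds \cite{GH}. We know of no earlier determination of the Q.E.D. class of hypersurfaces of arbitrary degree, even in $\bP^3$.

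\medskip
\noindent
\textbf{Notation}: The ground field is $\bC$, and $n\ge2$. Varieties are irreducible and reduced. We follow \cite{KM} for singularities of pairs.

\section{Orbifolds and root covers}

In this section we attach a Q.E.D. class to numerical branching data on $\bP^n$.

\subsection{Deformations}

\begin{lem}\label{open}
Let $\cX\to S$ be a flat projective morphism to a smooth variety, whose fibres are local complete intersections. If two fibres are varieties with canonical singularities, then they are equivalent.
\end{lem}
\begin{proof}
A Gorenstein singularity is canonical iff it is rational \cite[Cor.~5.24]{KM}. By \cite{E}, the fibres with rational singularities are those over an open subset of $S$, and this subset is connected. These fibres are normal and their number of connected components is constant, so they are all varieties.
\end{proof}

A curve of genus $g\ge2$ deforms to an \'etale cover of a curve of genus $2$. Hence the class of $C^n$ depends only on whether $g(C)$ is $0$, $1$, or at least $2$.

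\begin{defn}
A \emph{model} is an $n$-dimensional variety with canonical singularities, defined in a weighted projective space $\bP(w_0,\ldots,w_{n+c})$ by $c$ homogeneous equations, such that $\bG_m$ acts freely on its punctured affine cone.
\end{defn}

We do not require the weights to be well formed, and an equation may be linear in some variable.

\begin{lem}\label{models}
Two models with the same weights and the same degrees are equivalent.
\end{lem}
\begin{proof}
Let $U\subset\bP(w_0,\ldots,w_{n+c})$ be the open set over which $\bG_m$ acts freely. It is smooth. In the affine space of $c$-tuples of equations, consider the tuples whose zero locus has dimension $n$ and is contained in $U$. They form an open subset. Over it the universal zero locus is flat and projective with local complete intersection fibres, so Lem.~\ref{open} applies.
\end{proof}

\subsection{Uniformisations}

An \emph{orbifold} is a klt pair $(P,\Delta)$ with $\Delta=\sum(1-1/m_E)E$, where $E$ runs over the prime divisors of $P$ and the $m_E$ are positive integers, almost all equal to $1$. We call $m_E$ the \emph{order} of $E$.

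Let $\phi\colon P'\to P$ be a finite surjective morphism from a normal variety. Suppose that, for every prime divisor $E'\subset P'$, the ramification index $r_{E'}$ divides the order of $\phi(E')$. Give $E'$ the order $m_{\phi(E')}/r_{E'}$. The resulting boundary $\Delta'$ satisfies
$$K_{P'}+\Delta'=\phi^*(K_P+\Delta).$$
We call $(P',\Delta')$ the \emph{pullback} of $(P,\Delta)$. For two pairs related in this way, one is klt iff the other is \cite[Prop.~5.20]{KM}.

\begin{defn}
The variety $P'$ is a \emph{uniformisation} of $(P,\Delta)$ if $\Delta'=0$ and $P'$ has canonical singularities.
\end{defn}

A uniformisation of a pullback of $(P,\Delta)$ is also a uniformisation of $(P,\Delta)$.

\begin{lem}\label{unique}
Any two uniformisations of a projective orbifold are equivalent.
\end{lem}
\begin{proof}
Let $X_1,X_2$ be uniformisations of $(P,\Delta)$, and let $W$ be the normalisation of an irreducible component of $X_1\times_PX_2$ which dominates $P$. Over a prime divisor $E\subset P$, all ramification indices of both covers equal $m_E$. By Abhyankar's lemma both maps $W\to X_i$ are quasi-\'etale. Then $W$ has canonical singularities by \cite[Prop.~5.20]{KM}, and $X_1\sim W\sim X_2$.
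\end{proof}

\begin{lem}\label{root}
Let $P$ be a normal Gorenstein variety. For $j=1,\ldots,r$, let $L_j$ be a line bundle, $m_j\ge2$, and $f_j$ a section of $L_j^{\otimes m_j}$ with divisor $D_j\ne0$. Assume that $\sum D_j$ is reduced. Then
$$X=(y_j^{m_j}=f_j,\ j=1,\ldots,r)\subset L_1\oplus\cdots\oplus L_r$$
is a normal Gorenstein variety. If $(P,\sum(1-1/m_j)D_j)$ is klt, then $X$ is a uniformisation of this orbifold.
\end{lem}
\begin{proof}
The map $X\to P$ is finite, flat, and a local complete intersection, so $X$ is Gorenstein. Over a generic point of $D_j$ the section $f_j$ has a simple zero and the other sections are units. So $X$ is regular there, with ramification index $m_j$. The map is \'etale outside $\sum D_j$. Thus $X$ is normal. It is irreducible by Eisenstein's criterion, applied to one equation at a time. If the pair is klt then $X$ is klt, and a Gorenstein klt singularity is canonical.
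\end{proof}

We call $X$ a \emph{root cover} of $P$.

\subsection{Types}\label{types}

A \emph{type} is a finite unordered list
$$\tau=\big((m_1,e_1),\ldots,(m_r,e_r)\big),\qquad m_j\ge2,\quad e_j\ge1.$$
An \emph{orbifold of type $\tau$} is a klt pair $(\bP^n,\sum(1-1/m_j)D_j)$, given together with the hypersurfaces $D_j=(f_j=0)$, where $\deg f_j=e_j$ and $\sum D_j$ is reduced. The $D_j$ may be reducible. The log canonical divisor has degree
$$\delta(\tau)=\sum(1-1/m_j)e_j-(n+1).$$

Let $\nu$ be the least common denominator of the numbers $e_j/m_j$, and put
\begin{equation}\label{cover}
X_f=(y_j^{m_j}=f_j(x),\ j=1,\ldots,r)\subset
\bP\Big(\nu,\ldots,\nu,\frac{\nu e_1}{m_1},\ldots,\frac{\nu e_r}{m_r}\Big).
\end{equation}
Here $x_0,\ldots,x_n$ have weight $\nu$. We say that the orbifold is \emph{free} if $\bG_m$ acts freely on the punctured cone $\hat X_f$ over $X_f$. Some $x_i$ is nonzero at each point of $\hat X_f$. This gives the following criteria in the two cases that we need.
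\begin{enumerate}
\item If $\nu=1$, every orbifold of type $\tau$ is free. We then call $\tau$ \emph{integral}.
\item If $\nu=2$, the orbifold is free iff the $D_j$ with $e_j/m_j\notin\bZ$ have no common point.
\end{enumerate}

\begin{prop}\label{class}
For a free orbifold of type $\tau$, the variety $X_f$ is both a model and a uniformisation. All uniformisations of free orbifolds of type $\tau$ lie in a single Q.E.D. class.
\end{prop}
\begin{proof}
Apply Lem.~\ref{root} over $\bA^{n+1}\setminus\{0\}$. It shows that $\hat X_f$ is a variety with canonical singularities, ramified with index $m_j$ over $(f_j=0)$ and unramified elsewhere. The maps $\hat X_f\to X_f$ and $\bA^{n+1}\setminus\{0\}\to\bP^n$ are smooth and surjective. So $X_f$ has canonical singularities, and the finite map $X_f\to\bP^n$ has the same ramification indices. The last assertion follows from Lems.~\ref{models} and \ref{unique}.
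\end{proof}

We denote this class by $[\tau]$. It is defined for every integral type, because general hypersurfaces have simple normal crossings. For the type $((d_1,d_1),\ldots,(d_c,d_c))$ all weights in (\ref{cover}) are $1$. So by Lem.~\ref{models} a smooth complete intersection of multidegree $(d_1,\ldots,d_c)$, with all $d_j\ge2$, belongs to the class
\begin{equation}\label{ci}
[(d_1,d_1),\ldots,(d_c,d_c)].
\end{equation}

\begin{lem}\label{moves}
Let $\tau$ be an integral type, possibly empty, and let $m,m'\ge2$.
\begin{enumerate}
\item If $m$ divides $e$ and $e'$, then $[(m,e+e'),\tau]=[(m,e),(m,e'),\tau]$.
\item If $mm'$ divides $e$, then $[(mm',e),\tau]=[(m,e/m'),(m',e),\tau]$.
\end{enumerate}
In each case the two types have the same value of $\delta$.
\end{lem}
\begin{proof}
In (1), an orbifold of the second type is also an orbifold of the first type. In (2), rewrite the equation $y^{mm'}=f$ as
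$$y^m=w,\qquad w^{m'}=f,$$
where $w$ is a new variable of weight $e/m'$. This presents a model of the first type with the weights and degrees of a model of the second type, whose corresponding equations are $y^m=g(x)$, $w^{m'}=f(x)$. Now apply Lem.~\ref{models}. The statement about $\delta$ is immediate from its definition.
\end{proof}

\section{Symmetric products}

Every occurrence of a product of curves of positive genus in this paper comes from the following result.

\begin{prop}\label{sym}
Let $\tau$ be a type such that $\delta(\tau)\ge0$, $m_1=2$ and $e_1\ge2n-2$. Assume that either $\tau$ is integral, or $\nu=2$ and at least $n+1$ of the numbers $e_j/m_j$ are not integers. Then $[\tau]$ is defined and contains $C^n$, where $C$ is a smooth curve, of genus $1$ if $\delta(\tau)=0$ and of genus at least $2$ if $\delta(\tau)>0$.
\end{prop}
\begin{proof}
Identify $\bP^n$ with the space of effective divisors of degree $n$ on $\bP^1$, and let $\sigma\colon(\bP^1)^n\to\bP^n$ be the quotient by the symmetric group. Its branch divisor is the discriminant $\Gamma$, of degree $2n-2$. The ramification index is $2$ along every component of $\sigma^{-1}(\Gamma)$. For $p\in\bP^1$, let $H_p$ be the hyperplane of divisors containing $p$. Then $\sigma^*H_p=\sum_i\mathrm{pr}_i^*(p)$.

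Choose pairwise disjoint finite sets $A_j\subset\bP^1$ with $|A_1|=e_1-(2n-2)$ and $|A_j|=e_j$ for $j\ge2$. Put
$$D_1=\Gamma+\sum_{p\in A_1}H_p,\qquad D_j=\sum_{p\in A_j}H_p\quad(j\ge2),$$
and
$$\Delta=\sum_j(1-1/m_j)D_j,\qquad \Theta=\sum_j\sum_{p\in A_j}(1-1/m_j)\,p.$$
The pullback of $(\bP^n,\Delta)$ by $\sigma$ is $((\bP^1)^n,\sum_i\mathrm{pr}_i^*\Theta)$, which is klt. So $(\bP^n,\Delta)$ is an orbifold of type $\tau$.

No point of $\bP^n$ lies on more than $n$ of the $D_j$. Indeed, a point outside $\Gamma$ lies on $n$ hyperplanes $H_p$, a point of $\Gamma$ lies on at most $n-1$ of them, and each $H_p$ is a component of at most one $D_j$. Hence the orbifold is free, by the criteria of Sec.~\ref{types}.

We have $\deg(K_{\bP^1}+\Theta)=\delta(\tau)\ge0$. So the orbifold curve $(\bP^1,\Theta)$ is the quotient of $\bC$ or of the disc by a cocompact discrete group. A torsion-free subgroup of finite index gives a uniformisation $C\to\bP^1$, and $2g(C)-2$ is a positive multiple of $\delta(\tau)$. The composite $C^n\to(\bP^1)^n\to\bP^n$ is a uniformisation of $(\bP^n,\Delta)$. We conclude by Prop.~\ref{class}.
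\end{proof}

\section{Toric complete intersections}

Our next aim is to increase the degrees in (\ref{ci}). If some $d_j$ exceeds $n+1$, this can be done with a power map of $\bP^n$. In general we first absorb some of the equations into a toric variety.

\begin{lem}\label{toric}
Let $r\ge0$ and $d_1,\ldots,d_r\ge2$, and assume that
$$t:=n+1-\sum_{i=1}^r(d_i-1)\ge1.$$
There is a normal toric variety $T\subset\bP^{n+r}$ with the following properties.
\begin{enumerate}
\item $T$ is a complete intersection of multidegree $(d_1,\ldots,d_r)$.
\item There are $t$ coordinates $z_1,\ldots,z_t$ such that the divisor of $z_1\cdots z_t$ is the reduced toric boundary $\partial T$.
\item For each $m\ge1$, raising all coordinates to the power $m$ defines a finite morphism $\phi_m\colon T\to T$. It is \'etale over the torus and has ramification index $m$ along each component of $\partial T$.
\end{enumerate}
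\end{lem}
\begin{proof}
Start with $T_0=\bP^n$ and the list of its $n+1$ coordinates. Suppose that we have constructed a normal complete intersection $T_{i-1}$ and a list of coordinates $z_1,\ldots,z_s$, where $s=n+1-\sum_{l<i}(d_l-1)$. Suppose also that the divisor of $z_1\cdots z_s$ is reduced, and that no coordinate vanishes outside it. Since $t\ge1$, we have $s\ge d_i$. Define $T_i$ over $T_{i-1}$ by
$$y_i^{d_i}=z_1\cdots z_{d_i},$$
and replace $z_1,\ldots,z_{d_i}$ in the list by $y_i$. By Lem.~\ref{root}, $T_i$ is a normal variety. The cover is totally ramified along the divisor of $z_1\cdots z_{d_i}$ and \'etale elsewhere, so the new list has the same two properties.

Let $T=T_r$. Its equations are differences of monomials. Hence its intersection with the torus of $\bP^{n+r}$ is a closed irreducible subgroup, that is, a subtorus. This subtorus is dense in $T$ and acts on $T$, and its complement is $(z_1\cdots z_t=0)$. This proves (1) and (2). The map $\phi_m$ preserves the equations, is an isogeny on the torus, and satisfies $\phi_m^*\partial T=m\,\partial T$. This proves (3).
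\end{proof}

\begin{prop}\label{unwind}
Let $d_1,\ldots,d_r$ and $t$ be as in Lem.~\ref{toric}, and write $\rho=((d_1,d_1),\ldots,(d_r,d_r))$. Let
$$\tau=\big(\rho,\ (m,e),\ (m_1,e_1),\ldots,(m_s,e_s)\big)$$
be an integral type with $e>t$, and put
$$\tau'=\big(\rho,\ (m,m(e-t)),\ (m_1,me_1),\ldots,(m_s,me_s)\big).$$
Then $[\tau']=[\tau]$ and $\delta(\tau')=m\,\delta(\tau)$.
\end{prop}
\begin{proof}
Let $G,D_1,\ldots,D_s\subset T$ be cut out by general forms of degrees $e-t,e_1,\ldots,e_s$. The toric pair $(T,(1-1/m)\partial T)$ is klt. By Bertini's theorem, so is $(T,\Delta)$, where
$$\Delta=(1-1/m)(\partial T+G)+\sum(1-1/m_j)D_j,$$
and the divisor $\partial T+G+\sum D_j$ is reduced. By Lem.~\ref{toric}(2), $\partial T+G$ is cut out by a form of degree $e$. Let $X$ be the root cover of $T$ given by Lem.~\ref{root}. It is a uniformisation of $(T,\Delta)$. Its equations, together with those of $T$, present it as a model with the weights and degrees attached to $\tau$ in (\ref{cover}). Hence $X\in[\tau]$ by Lem.~\ref{models}.

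By Lem.~\ref{toric}(3), the pullback of $(T,\Delta)$ by $\phi_m$ has boundary
$$(1-1/m)\phi_m^*G+\sum(1-1/m_j)\phi_m^*D_j.$$
These divisors are cut out by forms of degrees $m(e-t)$ and $me_j$, and their sum is reduced. In the same way, their root cover $X'$ belongs to $[\tau']$. Both $X$ and $X'$ are uniformisations of $(T,\Delta)$, so $X\sim X'$ by Lem.~\ref{unique}.

Finally, $\delta(\tau)=(1-1/m)e+\sum(1-1/m_j)e_j-t$, and substitution gives $\delta(\tau')=m\,\delta(\tau)$.
\end{proof}

\begin{cor}\label{large}
Let $X$ be a smooth complete intersection of general type, of multidegree $(d_1,\ldots,d_c)$ with all $d_j\ge2$. For every integer $b$ there is an integral type $\tau=((d_1,e_1),\ldots,(d_c,e_c))$ such that $X\in[\tau]$, $\delta(\tau)>0$, and $e_j>b$ for all $j$.
\end{cor}
\begin{proof}
Start with the type in (\ref{ci}). It has $\delta=\sum(d_j-1)-(n+1)>0$. Let $r\ge0$ be maximal such that $\sum_{i\le r}(d_i-1)\le n$, and define $t$ as in Lem.~\ref{toric}. Then $r<c$ and $d_{r+1}>t\ge1$.

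Apply Prop.~\ref{unwind} repeatedly, taking for $(m,e)$ the entry with index $r+1$. This is allowed because $e$ is always a positive multiple of $m=d_{r+1}$, hence larger than $t$. Each step multiplies $\delta$ by $m$. So we reach a type in which some degree $e_j$ exceeds $2(n+1)$.

Now apply Prop.~\ref{unwind} repeatedly to this entry, with $\rho$ empty and $t=n+1$. Since $d_j(e_j-n-1)\ge2(e_j-n-1)>e_j$, every degree increases strictly at each step.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Thm.~\ref{main}]
Let $X$ have multidegree $(d_1,\ldots,d_c)$. We may assume that all $d_j\ge2$. Then $\omega_X=\cO_X(\delta)$, where $\delta=\sum(d_j-1)-(n+1)$. The last assertion of the theorem follows from the first, because dimension and Kodaira dimension are invariants \cite{C}.

\medskip
\noindent\emph{Case 1: $\delta<0$.}
Lem.~\ref{toric} with $r=c$ gives a toric complete intersection $T$ with the multidegree of $X$. A Gorenstein toric variety has canonical singularities, so $X\sim T$ by Lem.~\ref{models}. The variety $T$ is birational to $(\bP^1)^n$.

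\medskip
\noindent\emph{Case 2: $\delta>0$ and some $d_j$ is even.}
Choose $\tau$ as in Cor.~\ref{large} with $e_j\ge2n-2$. If $d_j>2$, use Lem.~\ref{moves}(2) to replace $(d_j,e_j)$ by $(d_j/2,e_j/2)$ and $(2,e_j)$. In either case the type now has the entry $(2,e_j)$, and Prop.~\ref{sym} applies.

\medskip
\noindent\emph{Case 3: $\delta>0$ and all $d_j$ are odd.}
Here a divisor of order $2$ has to be created. We will obtain it by dividing by sign changes of the coordinates. For this we first arrange that only one entry of the type has odd degree.

Choose $\tau$ as in Cor.~\ref{large} with $e_j>(n+1)(d_1\cdots d_c)^{n+1}$ for all $j$. Let $s_j\in\{n,n+1\}$ have the parity of $e_j$. Let $j_1,\ldots,j_s$ be a sequence in which each index $j$ occurs exactly $s_j$ times, and put
$$M_i=d_{j_1}\cdots d_{j_i},\qquad M=M_s,\qquad e_j'=e_j-\sum_{i\,:\,j_i=j}M_i.$$
Each $M_i$ is odd and at most $(d_1\cdots d_c)^{n+1}$. Therefore $e_j'$ is a positive even multiple of $d_j$. By Lem.~\ref{moves}(1),
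$$[\tau]=\big[(d_{j_1},M_1),\ldots,(d_{j_s},M_s),\ (d_1,e_1'),\ldots,(d_c,e_c')\big].$$
The first entry is $(M_1,M_1)$. By Lem.~\ref{moves}(2), the entries $(M_{i-1},M_{i-1})$ and $(d_{j_i},M_i)$ can be replaced by $(M_i,M_i)$. Doing this for $i=2,\ldots,s$, we obtain $X\in[\tau_1]$, where
$$\tau_1=\big((M,M),\ (d_1,e_1'),\ldots,(d_c,e_c')\big),\qquad\delta(\tau_1)>0.$$
The integer $M$ is odd and $M\ge3^n\ge2n+5$. So
$$a:=(M-1)/2-(n+1)$$
is a positive integer.

Let $x_0,\ldots,x_n$ be coordinates on $\bP^n$. Choose general linear forms $\ell_0,\ldots,\ell_n$, a general form $g$ of degree $a$, and general forms $h_j$ of degrees $e_j'/2$. Define an orbifold $(\bP^n,\Delta)$ with simple normal crossings by assigning the following orders.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|l|c|c|c|c|}
\hline
\text{equation} & x_0 & x_1,\ldots,x_n & \ell_0,\ldots,\ell_n,\ g & h_j\\
\hline
\text{order} & 2M & 2 & M & d_j\\
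\hline
\end{array}
$$
We compare two pullbacks of this orbifold.

The first is by the map which squares the coordinates $x_i$. The hyperplanes $(x_i=0)$ with $i\ge1$ disappear from the boundary. The divisor of order $M$ becomes
$$x_0\,\ell_0(x^2)\cdots\ell_n(x^2)\,g(x^2)=0,$$
which has degree $1+2(n+1)+2a=M$. The divisor $(h_j(x^2)=0)$ has degree $e_j'$. So this pullback has type $\tau_1$.

The second is by the map which raises the coordinates $\ell_i$ to the power $M$. The hyperplanes $(\ell_i=0)$ disappear from the boundary, and all other degrees are multiplied by $M$. So this pullback has type
$$\tau_2=\big((2M,M),\ \underbrace{(2,M),\ldots,(2,M)}_{n},\ (M,Ma),\ (d_j,Me_j'/2)_{1\le j\le c}\big).$$
The ratio of degree to order is half an odd integer for the first $n+1$ entries, and an integer for the others. The first $n+1$ divisors are the preimages of the hyperplanes $(x_i=0)$, so they have no common point. Hence $\nu=2$ and this pullback is free.

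Each of the two pullbacks has a uniformisation by Prop.~\ref{class}, and both are uniformisations of $(\bP^n,\Delta)$. Thus $[\tau_1]=[\tau_2]$ by Lem.~\ref{unique}. We have $\delta(\tau_2)=M\delta(\tau_1)/2>0$ and $M\ge2n-2$, so Prop.~\ref{sym} applies to $\tau_2$.

\medskip
\noindent\emph{Case 4: $\delta=0$.}
We use induction on $c$. Put $N=n+c$, so that $\sum d_j=N+1$, and let $o=(1:0:\cdots:0)\in\bP^N$. Let $X_0$ be the complete intersection with the multidegree of $X$ given by
\begin{align*}
&x_0^2A_1+x_0B_1+B_2=0 &&\text{if } c=1,\\
&x_0A_1+B_1=x_0A_2+B_2=F_3=\cdots=F_c=0 &&\text{if } c\ge2,
\end{align*}
where the $A_i,B_i,F_j$ are general forms in $x_1,\ldots,x_N$ of the appropriate degrees. By Bertini's theorem, $X_0$ is smooth away from $o$. Its projectivised tangent cone at $o$ is a smooth complete intersection $Z\subset\bP^{N-1}$ of dimension $n-1$, and the multiplicities of the equations at $o$ add up to $N-1$. So the blowup of $o$ is a crepant resolution of $X_0$. Thus $X_0$ has canonical singularities and geometric genus $1$, and $X\sim X_0$ by Lem.~\ref{models}.

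If $c=1$, completing the square shows that $X_0$ is birational to the variety
$$X'=(y^2=B_1^2-4A_1B_2)\subset\bP(1,\ldots,1,n+1).$$
Its dualising sheaf is trivial, so it has canonical singularities by Lem.~\ref{trivial} below. Hence $X'$ is a model, and $X'\in[(2,2n+2)]$ by Lem.~\ref{models}. By Prop.~\ref{sym} this class contains the $n$th power of an elliptic curve.

If $c\ge2$, eliminate $x_0$ to obtain
$$X'=(A_1B_2-A_2B_1=F_3=\cdots=F_c=0)\subset\bP^{N-1}.$$
It contains $Z=(A_1=A_2=F_3=\cdots=F_c=0)$, and $X'\setminus Z$ is isomorphic to a dense open subset of $X_0$. Since $\dim Z=n-1$, the scheme $X'$ is an irreducible and generically reduced complete intersection of dimension $n$. It is therefore a variety birational to $X_0$. Its degrees add up to $N$, so its dualising sheaf is trivial. By Lems.~\ref{trivial} and \ref{models}, $X'$ is equivalent to a smooth complete intersection of codimension $c-1$ with trivial canonical class. This completes the induction.
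\end{proof}

\begin{lem}\label{trivial}
Let $X'$ be a projective Gorenstein variety with $\omega_{X'}\simeq\cO_{X'}$, and let $\mu\colon W\to X'$ be a resolution. If $H^0(\omega_W)\ne0$, then $X'$ is normal and has canonical singularities.
\end{lem}
\begin{proof}
The trace map identifies $\mu_*\omega_W$ with a subsheaf of $\omega_{X'}\simeq\cO_{X'}$. This ideal sheaf has a nonzero global section, so it is the unit ideal. The trace factors through the dualising sheaf of the normalisation, whose image is the conductor ideal. Hence $X'$ is normal. The equality $\mu_*\omega_W=\omega_{X'}$ now says that all discrepancies are nonnegative.
\end{proof}

\begin{ex}\label{septic}
For a septic surface $X\subset\bP^3$ there is a shorter chain of the same kind. Prop.~\ref{unwind} gives $X\in[(7,7)]=[(7,28)]$. Consider a general plane orbifold with three lines of order $2$, three lines of order $7$, and a curve of degree $11$ and order $7$. Its pullback by the squaring map attached to the first triangle has type $((7,28))$. Its pullback by the seventh power map attached to the second triangle has type
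$$\big((2,7),(2,7),(2,7),(7,77)\big).$$
Specialise one of the three septics to a conic and five tangent lines, and the other curves to unions of tangent lines. We find $X\sim C\times C$, where $C\to\bP^1$ has $19$ branch points of order $2$ and $77$ of order $7$.
\end{ex}

\section{Covers of arbitrary surfaces}

In this section we replace the power maps by general projections. We use the following classical theorem, for which see \cite{CF}.

\begin{thm}\label{projection}
Let $Y\subset\bP^N$ be a smooth surface and $\pi\colon Y\to\bP^2$ a general linear projection. Then $\pi$ is finite, its ramification divisor $R$ is reduced and maps birationally onto the branch curve $B$, and $B$ has only nodes and ordinary cusps.
\end{thm}

If $H$ is the hyperplane class, then $R\in|K_Y+3H|$, so $\deg B=H\cdot(K_Y+3H)$. We can write $\pi^*B=2R+R'$, where $R'$ is reduced and has no component in common with $R$.

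\begin{prop}\label{surfaces}
Let $Y$, $H$, $k$ and $L$ be as in Thm.~\ref{double}. Let $X$ be a root cover of $Y$ with canonical singularities, given by equations
$$y^2=f,\qquad y_j^{m_j}=f_j\quad(j=1,\ldots,r),$$
in the total space of $\cO_Y(L)\oplus\bigoplus_j\cO_Y(a_jH)$, where $r\ge0$ and $a_j\ge1$. Then $X$ is standard.
\end{prop}
\begin{proof}
Embed $Y$ by $|H|$ and let $\pi$ be a general projection. Let $E,E_1,\ldots,E_r$ be general plane curves with $\deg E=2k+6-\deg B>0$ and $\deg E_j=m_ja_j$. A node and a cusp have log canonical thresholds $1$ and $5/6$, so the pair $(\bP^2,\frac12B)$ is klt. Hence
$$\Delta=\tfrac12(B+E)+\sum(1-1/m_j)E_j$$
defines an orbifold of the integral type
$$\tau=\big((2,2k+6),(m_1,m_1a_1),\ldots,(m_r,m_ra_r)\big).$$
We have $\delta(\tau)\ge k>0$, so $[\tau]$ is the standard class by Prop.~\ref{sym}.

The pullback of $(\bP^2,\Delta)$ by $\pi$ has boundary
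$$\tfrac12(R'+\pi^*E)+\sum(1-1/m_j)\pi^*E_j.$$
The divisor $R'+\pi^*E+\sum\pi^*E_j$ is reduced, and the class of $R'+\pi^*E$ is
$$(2k+6)H-2(K_Y+3H)=2L.$$
By Lem.~\ref{root}, these divisors define a root cover $X_0$ of $Y$, in the same vector bundle as $X$, which is a uniformisation of $(\bP^2,\Delta)$. Thus $X_0\in[\tau]$. Letting the sections $f,f_1,\ldots,f_r$ vary gives a flat projective family over an affine space, which has both $X$ and $X_0$ as fibres. So $X\sim X_0$ by Lem.~\ref{open}.
\end{proof}

Thm.~\ref{double} is the case $r=0$.

\begin{proof}[Proof of Cor.~\ref{groups}]
By the Lefschetz theorem, or by taking a product with a projective space in dimension at most $1$, the group is $\pi_1(Y)$ for a smooth projective surface $Y$. Fix a very ample divisor $H$, and take $k$ so large that Thm.~\ref{double} applies and $L=kH-K_Y$ is very ample. The double cover $X$ defined by a smooth member of $|2L|$ is smooth and standard, and $K_X$ is the pullback of $kH$. A cyclic cover of a smooth surface branched along a smooth ample divisor induces an isomorphism of fundamental groups \cite{Co}. So $\pi_1(X)\simeq\pi_1(Y)$.
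\end{proof}

\begin{proof}[Proof of Thm.~\ref{ample}]
Let $Y=(h=0)$ be a smooth hyperplane section of $V$, so that $K_Y=(b+1)H$. Write $d=2m$ with $m\ge2$. In the total space of $\cO_V(1)\oplus\cO_V(m)$, with fibre coordinates $y$ and $w$, consider the equations
$$h=ty,\qquad y^m=tw+g,\qquad w^2=f.$$
The parameters are $t\in\bC$, $g\in H^0(\cO_V(m))$ and $f\in H^0(\cO_V(d))$. The last two equations show that the zero locus is finite over $V$. Over the open set of parameters where it has dimension $2$, we obtain a flat projective family of local complete intersections.

Let $X=(s=0)$ be a smooth member of $|\cO_V(d)|$. The fibre with $t=1$, $g=0$ and $f=h^d-s$ is isomorphic to $X$. The fibre with $t=0$ and $g,f$ general is a smooth root cover $X_0$ of $Y$. So $X\sim X_0$ by Lem.~\ref{open}. Finally, $mH=kH-K_Y$ with $k=m+b+1$. Since $Y$ is fixed, Prop.~\ref{surfaces} applies to $X_0$ for all large $m$.
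\end{proof}

\begin{rem}
The Galois closures of general projections, studied by Moishezon and Teicher \cite{MT}, are also standard whenever $\deg B\ge8$. Indeed, the inertia groups over $B$ are generated by transpositions. So the Galois closure is a quasi-\'etale cover of the double plane branched along $B$, which belongs to the class $[(2,\deg B)]$.
\end{rem}

\end{document}
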